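\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\WS}{\mathcal{WS}}
\newcommand{\wi}{wi_{\mathrm{scale},\tau}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{\textbf{Deducing periodicity from the scale index and the windowed scale index}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \textit{scale index} and the \textit{windowed scale index} are wavelet measures of non-periodicity that vanish on periodic signals. Bol\'os, Ben\'{\i}tez and Ferrer asked whether a zero index forces periodicity, and proved that it does for the Haar wavelet on the whole line. In this paper, we answer the question for all compactly supported orthonormal wavelets, both on the line and on finite windows. On the line, a zero index forces a bounded signal to be periodic if and only if all the zeros of the low-pass filter on the unit circle are roots of unity. On long windows, it forces approximate periodicity if and only if they are roots of unity of even order. For the Daubechies wavelet with $N$ vanishing moments, we obtain $|f(t+T)-f(t)|\le (2N-1+o(1))\|f\|_\infty T/\tau$ on a window of radius $\tau$, with the best possible constant. We also prove that a small index implies approximate periodicity, with the optimal H\"older exponent $1/(2N)$ in the Daubechies case. Finally, we give an explicit wavelet for which a non-periodic signal has zero index.
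\end{abstract}

\section{Introduction}
\label{intro}

A numerical measure of non-periodicity is read in two directions. A large value should rule out a periodic regime, and a small value should indicate one. The second reading is the more delicate, especially when the signal is only observed during a finite time and the computed value is not exactly zero.

The \textit{scale index} was introduced by Ben\'{\i}tez, Bol\'os and Ram\'{\i}rez \cite{Ben10}, and has been applied to speech \cite{Hes13} and pseudo random number generators \cite{Akh14}, among other subjects. Bol\'os, Ben\'{\i}tez and Ferrer \cite{Bol19} adapted it to non-stationary series by means of the \textit{windowed scale index}, and both tools are implemented in \cite{Bol22}. They rest on a theorem of \cite{Ben10}: for a compactly supported orthonormal wavelet, the wavelet transform of a $T$-periodic signal is identically zero at scale $2T$. This justifies the first reading.

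The converse was posed as an open problem in \cite{Bol19}, where it is proved for the Haar wavelet and bounded continuous signals whose transform vanishes at all times \cite[Proposition 2.1]{Bol19}. To our knowledge, this is the only case that has been settled, and no converse is available for finite windows or for small non-zero values. Benedetto and Pfander \cite{Ben02} studied a different link between wavelets and periodic signals, namely transforms that are periodic in both time and scale.

We solve the problem for all compactly supported orthonormal wavelets, and we also treat finite windows and small values. The answer depends on the zeros of the low-pass filter on the unit circle. Table \ref{tab} shows what follows when the transform of a signal with $|f|\le1$ vanishes at scale $2T$. Type I contains the Haar wavelet, the Daubechies wavelets and the symlets. For types I and II the conclusion is stable: the mean square defect of periodicity is controlled by $T/\tau$ plus a power of the windowed scale index.

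\begin{table}[htb]
\centering
\small
\begin{tabular}{llll}
\hline
Type & Zeros other than $-1$ & Whole line & Window of radius $\tau$\\
\hline
I & none & $T$-periodic & defect $\sim(2N-1)T/\tau$\\
II & roots of unity, all of even order & $LT$-periodic & defect $\sim\nu LT/\tau$\\
III & roots of unity, some of odd order & $LT$-periodic & defect $\not\to0$\\
IV & not all roots of unity & may be non-periodic & defect $\not\to0$\\
\hline
\end{tabular}
\caption{Summary of Theorems \ref{teo:global} and \ref{teo:window}. The last column gives the worst case as $\tau/T\to\infty$. The integers $N$, $L$ and $\nu$ are determined by the filter.}
\label{tab}
\end{table}

The result on the whole line is a short application of Wiener's Tauberian theory. That theory does not decide what happens on a finite window, as type III shows. Our main step is therefore the construction of a compactly supported approximate inverse of the wavelet transform at one scale, up to a finite difference operator, with an exponentially small error.

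Section \ref{sec:si} fixes the notation and solves the problem on the line. Section \ref{sec:wsi} contains the main results, on finite windows. Examples are given in Section \ref{sec:ex}, and the consequences for the use of both indices are discussed in Section \ref{sec:conc}.

\section{The converse problem for the scale index}
\label{sec:si}

\subsection{Wavelets, filters and scalograms}

The \textit{continuous wavelet transform} of a signal $f:\R\to\mathbb{C}$ and its \textit{windowed scalogram} are
\[
Wf(u,s):=\frac1{\sqrt s}\int_\R f(x)\,\overline{\psi\Big(\frac{x-u}{s}\Big)}\dd x,\qquad
\WS_\tau(t,s):=\Big(\int_{t-\tau}^{t+\tau}|Wf(u,s)|^2\dd u\Big)^{1/2}.
\]

\begin{definition}[\cite{Bol19}]
Given $0<s_0<s_1$, let $s_{\max}$ be the smallest maximizer of $\WS_\tau(t,\cdot)$ in $[s_0,s_1]$, and $s_{\min}$ its smallest minimizer in $[s_{\max},2s_1]$. The \textit{windowed scale index} is
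\[
\wi(t):=\frac{\WS_\tau(t,s_{\min})}{\WS_\tau(t,s_{\max})},
\]
provided that the denominator is not zero. The \textit{scale index} corresponds to $\tau=\infty$.
\end{definition}

If the index is zero, then $\WS_\tau(t,2T)=0$ for $T=s_{\min}/2$. Conversely, if $\WS_\tau(t,2T)=0$, then the index computed with $s_1=T$ is zero. For $\tau=\infty$ the integrals may diverge at other scales and so, as in \cite{Bol19}, the condition to be studied is that $Wf(u,2T)=0$ for all $u\in\R$.

We write $\widehat g(\xi)=\int g(x)e^{-2\pi i\xi x}\dd x$ and $z=e^{2\pi i\xi}$, and we identify trigonometric polynomials in $\xi$ with Laurent polynomials in $z$. By an \textit{orthonormal wavelet} we always mean a compactly supported one, given by a finite filter as in \cite[Chapter 6]{Dau92}. Thus, there is a trigonometric polynomial $m$, the \textit{low-pass filter}, with
\begin{equation}
\label{eq:qmf}
m(0)=1,\qquad |m(\xi)|^2+|m(\xi+\tfrac12)|^2=1,
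\end{equation}
the scaling function defined by $\widehat\varphi(\xi)=\prod_{j\ge1}m(2^{-j}\xi)$ has orthonormal integer translates, and $\widehat\psi(2\xi)=\pm z^k\,\overline{m(\xi+\frac12)}\,\widehat\varphi(\xi)$ for some odd $k$. The order $N\geq1$ of the zero of $m$ at $\frac12$ is the number of vanishing moments. We fix $\rho$ such that $\psi$ is supported in $[-\rho/2,\rho/2]$. The letters $c,C$ denote positive constants that may change from line to line. Unless otherwise stated, they depend only on the wavelet.

Replacing $f(x)$ by $f(t+Tx)$ reduces every statement below to $t=0$ and $T=1$, with $\tau$ replaced by $\tau/T$ and $\WS_\tau(t,2T)$ divided by $T$. We make this reduction in all proofs. Then $Wf(\cdot,2)=\Psi*f$, where $\Psi(x):=2^{-1/2}\,\overline{\psi(-x/2)}$ is supported in $[-\rho,\rho]$, and
\begin{equation}
\label{eq:prod}
\widehat\Psi(\xi)=h(\xi)\prod_{j\ge1}\widetilde m(2^{-j}\xi).
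\end{equation}
Here $h(\xi)=\pm\sqrt2\,z^{-k}m(\xi+\frac12)$, and $\widetilde m$ is the trigonometric polynomial that equals $\overline m$ on $\R$. The product converges absolutely and locally uniformly in $\mathbb{C}$, so its zeros are those of its factors, with added multiplicities. If $Z$ is the set of real zeros of $m$, the set of real zeros of $\widehat\Psi$ is therefore
\begin{equation}
\label{eq:Lambda}
\Lambda=(Z+\tfrac12)\cup\bigcup_{j\ge1}2^jZ\supseteq\Z .
\end{equation}
Since $z-1$ divides $h$, there is a compactly supported $\Phi\in L^2(\R)$ such that
\begin{equation}
\label{eq:direct}
Wf(\cdot,2)=\Phi*\big(f(\cdot+1)-f\big).
\end{equation}
This identity contains the theorem of \cite{Ben10} quoted in the introduction.

\begin{definition}
An orthonormal wavelet is of
\begin{itemize}
\item \textit{type I} if $Z=\frac12+\Z$;
\item \textit{type II} if $Z\ne\frac12+\Z$ and all the points of $Z$ are rational, with even denominators in lowest terms;
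\item \textit{type III} if $Z\subset\Q$ and some point of $Z$ has an odd denominator;
\item \textit{type IV} if $Z\not\subset\Q$.
\end{itemize}
We denote by $L$ the least common denominator of the rational points of $Z+\frac12$.
\end{definition}

The set $Z$ is finite modulo $1$, so $L$ is well defined. By \eqref{eq:Lambda},
\begin{equation}
\label{eq:cong}
\text{each $\lambda\in\Lambda$ is congruent modulo $1$ to $2^j\eta$ for some $j\ge0$ and $\eta\in Z+\tfrac12$.}
\end{equation}
Hence $\Lambda\cap\Q\subseteq L^{-1}\Z$. The Daubechies wavelets, both extremal phase and least asymmetric (symlets), satisfy
\begin{equation}
\label{eq:daub}
|m(\xi)|^2=\cos^{2N}(\pi\xi)\sum_{k=0}^{N-1}\binom{N-1+k}{k}\sin^{2k}(\pi\xi)
\end{equation}
(see \cite[Section 6.1]{Dau92}), so they are of type I. The Haar wavelet is the case $N=1$.

\subsection{Signals with zero scale index}

We need a standard consequence of Wiener's theory. Periodicity of measurable functions is understood almost everywhere.

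\begin{lemma}
\label{lem:wiener}
Let $\mathcal K\subset L^1(\R)$, let $X$ be the set of common real zeros of the functions $\widehat k$ with $k\in\mathcal K$, and let $P>0$. The bounded solutions of the system $k*f=0$, $k\in\mathcal K$, are all $P$-periodic if and only if $PX\subseteq\Z$.
\end{lemma}

\begin{proof}
The condition is necessary because $e^{2\pi i\lambda x}$ is a solution for each $\lambda\in X$. Conversely, the Fourier transform of a bounded solution $f$ is supported in $X$ \cite[Theorem 9.3]{Rud91}. Take a Schwartz function $g$ with $\int g=1$ and $\widehat g$ compactly supported, and put $g_n(x)=ng(nx)$. The Fourier transform of $g_n*f$ is supported in a finite subset of $P^{-1}\Z$, so $g_n*f$ is a finite sum $\sum_jp_j(x)e^{2\pi ijx/P}$ with polynomial coefficients. Along each progression $x+P\Z$ this is a bounded polynomial, hence a constant. Thus $g_n*f$ is $P$-periodic, and so is its limit $f$ in $L^1_{\mathrm{loc}}$.
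\end{proof}

\begin{theorem}
\label{teo:global}
Let $\psi$ be an orthonormal wavelet, and let $\mathcal N_T$ be the set of $f\in L^\infty(\R)$ such that $Wf(u,2T)=0$ for all $u\in\R$.
\begin{itemize}
\item[(a)] $\mathcal N_T$ is the set of bounded $T$-periodic functions if and only if $\psi$ is of type I.
\item[(b)] Every $f\in\mathcal N_T$ is periodic if and only if $\psi$ is of type I, II or III. In that case, $LT$ is the least period common to all of them.
\item[(c)] Let $n$ be the number of irrational points of $Z\cap[0,1)$. For all odd positive integers $p$ with at most $n^2$ exceptions, every $f\in\mathcal N_T\cap\mathcal N_{pT}$ is $LT$-periodic.
\end{itemize}
\end{theorem}

\begin{proof}
By \eqref{eq:Lambda}, $\Lambda=\Z$ holds exactly for type I. So (a) follows from Lemma \ref{lem:wiener} and \eqref{eq:direct}.

For types I--III we have $L\Lambda\subseteq\Z$. Moreover, if $P\Lambda\subseteq\Z$, then $P$ is an integer and $P(Z+\frac12)\subseteq\Z$, so $P\ge L$. Lemma \ref{lem:wiener} gives (b) for these types. For type IV, take an irrational $\eta\in Z+\frac12$. The function $e^{2\pi ix}+e^{2\pi i\eta x}$ is in $\mathcal N_1$ and is not periodic.

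For (c), the common zeros of the two kernels are the points $\lambda$ with $\lambda,p\lambda\in\Lambda$. Suppose that one of them is irrational. By \eqref{eq:cong}, there are irrational $\eta,\eta'\in(Z+\frac12)\cap[0,1)$ and an integer $j$ with $2^jp\,\eta-\eta'\in\Q$. For a given pair $(\eta,\eta')$, at most one rational $a$ satisfies $a\eta-\eta'\in\Q$, and $a=2^jp$ determines the odd number $p$. Hence, apart from at most $n^2$ values of $p$, all common zeros lie in $\Lambda\cap\Q\subseteq L^{-1}\Z$, and Lemma \ref{lem:wiener} applies.
\end{proof}

A bounded $T$-periodic signal belongs to $\mathcal N_T\cap\mathcal N_{pT}$. So, by (c), two scales in a suitable fixed ratio characterize periodicity for every orthonormal wavelet, even when one scale does not.

\begin{remark}
For an arbitrary integrable wavelet, Lemma \ref{lem:wiener} shows that all the elements of $\mathcal N_T$ are $T$-periodic exactly when the real zeros of $\widehat\psi$ lie in $2\Z$. The direct implication requires $\widehat\psi$ to vanish on $2\Z$, which does not follow from compact support and zero mean alone. The proof in \cite{Ben10} does use orthonormality.
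\end{remark}

\section{The converse problem for the windowed scale index}
\label{sec:wsi}

Throughout this section, $D$ is the supremum of the multiplicities of the real zeros of $\widehat\Psi$, and
\[
\Delta g(x):=g(x+L)-g(x).
\]
The operator $\Delta$ multiplies Fourier transforms by $z^L-1$. Since $h(1)=\widetilde m(\frac12)=0$, the zero at $\xi=1$ is at least double, and $D\ge2$. For type I, a non-zero integer $\xi$ has $2^{-j}\xi\in\frac12+\Z$ for exactly one $j\geq1$, and therefore $L=1$ and $D=2N$.

\subsection{A local inverse of the wavelet transform}

Let $PW_r$ be the set of entire functions $F$ with $|F(\xi)|\le C_F(1+|\xi|)^{k}e^{2\pi r|\operatorname{Im}\xi|}$ for some $C_F$ and $k$. By the Paley--Wiener--Schwartz theorem \cite[Theorem 7.3.1]{Hor90}, these are the Fourier transforms of the distributions supported in $[-r,r]$. For a trigonometric polynomial or series $b$, let $\|b\|_*$ be the sum of the moduli of its coefficients. For a measure, $\|\cdot\|$ is the total variation, and $\delta$ is the Dirac mass at $0$.

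\begin{lemma}
\label{lem:prod}
Let $b_j$, $j\ge0$, be trigonometric polynomials of degree at most $n+j$, with $b_j(0)=1$ and $\|b_j\|_*\le A$. Then $\prod_{j\ge0}b_j(2^{-j}\xi)\in PW_{2n+2}$.
\end{lemma}

\begin{proof}
Put $a_j=(n+j)2^{-j}$, so that $\sum_j a_j=2n+2$ and $a_j\le C_n2^{-j/2}$. Estimating term by term,
\[
|b_j(2^{-j}\xi)|\le Ae^{2\pi a_j|\operatorname{Im}\xi|},\qquad
|b_j(2^{-j}\xi)-1|\le2\pi Aa_j|\xi|e^{2\pi a_j|\operatorname{Im}\xi|}.
\]
The second bound gives locally uniform convergence. Use the first one for $j\le2\log_2(2+|\xi|)$ and the second one for the remaining $j$, over which $\sum a_j|\xi|$ is bounded. The product is then at most $C_{n,A}(2+|\xi|)^{2\log_2A}e^{2\pi(2n+2)|\operatorname{Im}\xi|}$ in modulus.
\end{proof}

\begin{proposition}
\label{prop:inv}
Let $\psi$ be of type I or II. Then $D<\infty$, and there is $r_0$ such that for each $r\ge r_0$ there are a distribution $K_r$ and a measure $\mu_r$, both supported in $[-r,r]$, with
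\begin{equation}
\label{eq:inv}
K_r*\Psi=\Delta^D\mu_r,\qquad\|\mu_r-\delta\|\le Ce^{-cr}.
\end{equation}
\end{proposition}

\begin{proof}
Factor $h=p_0q_0$ and $\widetilde m=pq$, where $p_0,p$ are polynomials in $z$ with all their roots on the unit circle, $q_0,q$ have no roots on it, and $p,q,q_0$ equal $1$ at $\xi=0$. Put $q_j=q$ for $j\ge1$. By \eqref{eq:prod}, $\widehat\Psi=FQ$ with
\[
F(\xi)=p_0(\xi)\prod_{j\ge1}p(2^{-j}\xi),\qquad Q(\xi)=\prod_{j\ge0}q_j(2^{-j}\xi).
\]
The zeros of $F$ in $\mathbb{C}$ are exactly the real zeros of $\widehat\Psi$, with the same multiplicities.

We first divide by $F$. Let $\omega_1,\ldots,\omega_k$ be the roots of $p$, repeated according to multiplicity. Each $\omega_l$ is a root of unity of even order $2n_l$, so it is a root of $1+z^{n_l}$. Hence there is a polynomial $p'$ in $z$, equal to $1$ at $\xi=0$, with $pp'=\prod_l\frac12(1+z^{n_l})$. By Lemma \ref{lem:prod}, $F_1(\xi):=\prod_{j\ge1}p'(2^{-j}\xi)$ is in $PW_C$. The classical identity $\prod_{j\ge1}\frac12(1+e^{2^{-j}iw})=(e^{iw}-1)/(iw)$ gives
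\[
\xi^kF(\xi)F_1(\xi)=S(\xi):=p_0(\xi)\prod_{l=1}^k\frac{z^{n_l}-1}{2\pi in_l}.
\]
Here $S$ is a non-zero polynomial in $z$ with all its roots on the unit circle. In particular, the zeros of $F$ have bounded multiplicities, so $D<\infty$. As they lie in $L^{-1}\Z$, the function
\[
E(\xi):=\frac{(z^L-1)^D}{F(\xi)}=\frac{\xi^k(z^L-1)^DF_1(\xi)}{S(\xi)}
\]
is entire. The last numerator is in $PW_C$. Choose a real $x_0$ with $S(x_0)\ne0$. Then $|S|\ge c$ for $|\operatorname{Im}\xi|\ge1$ and, by periodicity, on the lines $\operatorname{Re}\xi\in x_0+\Z$. The maximum principle in the remaining rectangles shows that $E\in PW_C$.

Next we invert $Q$ approximately. The functions $1/q_0$ and $1/q$ are periodic and analytic in a strip, so their Fourier coefficients decay exponentially. Given $n\geq1$, let $b_j$ be the Fourier partial sum of order $n+j$ of $1/q_j$, plus the constant that makes $b_j(0)=1$. Then
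\[
\|b_j\|_*\le C,\qquad\|q_jb_j-1\|_*\le Ce^{-c(n+j)}.
\]
So $(q_jb_j)(2^{-j}\xi)$ is the Fourier transform of a measure $\delta+\varepsilon_j$ supported in $|x|\le(n+j+C)2^{-j}$, with $\|\varepsilon_j\|\le Ce^{-c(n+j)}$. The infinite convolution of these measures converges in total variation to a measure $\mu$ supported in $|x|\le2n+C$, and
\[
\|\mu-\delta\|\le\exp\Big(\sum_{j\geq0}\|\varepsilon_j\|\Big)-1\le Ce^{-cn}.
\]
By Lemma \ref{lem:prod}, $\widehat K(\xi):=E(\xi)\prod_{j\ge0}b_j(2^{-j}\xi)$ is in $PW_{2n+C}$, with $C$ independent of $n$. By construction, $\widehat K\widehat\Psi=(z^L-1)^D\widehat\mu$. It remains to take $n=\lfloor(r-C)/2\rfloor$.
\end{proof}

\subsection{Signals with zero windowed scale index}

Exact periodicity cannot be deduced from a finite window, since $xe^{2\pi ix}$ is annihilated by $\Psi$. Therefore, we measure how far from it a bounded signal can be.

\begin{definition}
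For $R\ge P>0$, the \textit{worst defect} $\Omega_P(R)$ is the supremum of $|f(t+PT)-f(t)|$ over all continuous $f$ with $|f|\le1$ and $\WS_{RT}(t,2T)=0$. It does not depend on $t$ or $T$.
\end{definition}

\begin{theorem}
\label{teo:window}
Let $\psi$ be an orthonormal wavelet.
\begin{itemize}
\item[(a)] Suppose that $\psi$ is of type I or II, and let $\nu$ be the largest odd integer smaller than $D$. There are $C$ and $R_0$ such that, if $f$ is continuous, $|f|\le M$ on $[t-\tau,t+\tau]$, $\WS_\tau(t,2T)=0$ and $R:=\tau/T\ge R_0$, then
\begin{equation}
\label{eq:window}
|f(t+LT)-f(t)|\le M\Big(\frac{\nu L}{R}+C\,\frac{\log R}{R^2}\Big).
\end{equation}
The leading constant is optimal: $R\,\Omega_L(R)\to\nu L$ as $R\to\infty$. For type I, $L=1$ and $\nu=2N-1$.
\item[(b)] If $\psi$ is of type III or IV, then $\inf_R\Omega_P(R)>0$ for every $P>0$. For type III, every non-negative continuous function on $[t-\tau,t+\tau]$ is a uniform limit of moduli of bounded continuous signals with $\WS_\tau(t,2T)=0$.
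\end{itemize}
\end{theorem}

\begin{proof}
(a) We have $R=\tau$ and $\Psi*f=0$ on $[-\tau,\tau]$. We first claim that
\begin{equation}
\label{eq:high}
|\Delta^Df(x)|\le CMe^{-c(\tau-|x|)}\qquad\text{whenever }[x,x+DL]\subseteq[-\tau,\tau].
\end{equation}
Put $r=\tau-|x|-DL$. If $r<r_0$, the claim follows from $|\Delta^Df(x)|\le2^DM$. Otherwise, by \eqref{eq:inv}, the continuous function $\Delta^D(\mu_r*f)=K_r*(\Psi*f)$ vanishes on $(-\tau+r,\tau-r)$, which contains $x$. Hence $\Delta^Df(x)=\Delta^D((\delta-\mu_r)*f)(x)$. This expression only involves values of $f$ in $[-\tau,\tau]$, and \eqref{eq:high} follows from the bound on $\|\mu_r-\delta\|$.

Let $Y$ be the polynomial of degree less than $D$ with $Y(k)=f(kL)$ for $k=0,\ldots,D-1$, and put $e_k=f(kL)-Y(k)$ for integers $|k|\le\tau/L$. The forward differences of $(e_k)$ of orders $0,\ldots,D-1$ vanish at $k=0$, and the one of order $D$ is bounded by $CMe^{-c(\tau-L|k|)}$. Summing a geometric progression outwards from $0$ preserves a bound of this form. After $D$ summations,
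\[
|e_k|\le CMe^{-c(\tau-L|k|)}.
\]
With this value of $c$, let $n=\lfloor(\tau-c^{-1}\log\tau)/L\rfloor$. Then $|Y(k)|\le M(1+C/\tau)$ for all integers $|k|\le n$.

We now use the inequalities of Markov and Bernstein \cite[Section 5.1]{Bor95}: if a polynomial of degree at most $d$ is bounded by $1$ on $[-n,n]$, its derivative is bounded by $d^2/n$ on that interval, and by $d/n$ at the origin. Let $M_1=\max_{[-n,n]}|Y|$. Every point of $[-n,n]$ is within $\frac12$ of an integer of that interval, so
\[
M_1\le M(1+C/\tau)+\frac{D^2M_1}{2n}.
\]
For large $\tau$, this gives $M_1\le M(1+C/\tau)$. The odd part of $Y$ has degree at most $\nu$ and is bounded by $M_1$, so $|Y'(0)|\le\nu M_1/n$. Also, $|Y''|\le D^4M_1/n^2$ on $[-n,n]$. Since $D\ge2$,
\[
|f(L)-f(0)|=|Y(1)-Y(0)|\le\frac{\nu M_1}{n}+\frac{D^4M_1}{2n^2}.
\]
As $1/n=L/\tau+O(\tau^{-2}\log\tau)$, we obtain \eqref{eq:window}.

For the optimality, note that if $\lambda$ is a zero of $\widehat\Psi$ of multiplicity $d$, then
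\begin{equation}
\label{eq:annih}
\Psi*\big(p(x)e^{2\pi i\lambda x}\big)=0\quad\text{for every polynomial $p$ of degree less than $d$.}
\end{equation}
Take $\lambda\in\Lambda$ of multiplicity $D$, and let $\mathcal C_\nu$ be the Chebyshev polynomial of degree $\nu$. Define $f(x)=\mathcal C_\nu\big(x/(\tau+\rho)\big)e^{2\pi i\lambda x}$ for $|x|\le\tau+\rho$, and extend it continuously by constants. Then $|f|\le1$ and $\WS_\tau(0,2)=0$. Since $\mathcal C_\nu(0)=0$ and $|\mathcal C_\nu'(0)|=\nu$, we have $|f(L)-f(0)|=\nu L/\tau+O(\tau^{-2})$.

(b) For type IV, take an irrational $\eta\in\Lambda$. Both $e^{2\pi ix}$ and $e^{2\pi i\eta x}$ are annihilated by $\Psi$, and at least one of them takes different values at $0$ and $P$.

For type III, take $\zeta\in Z$ with odd denominator. There is $l\ge1$ with $2^l\zeta\equiv\zeta$ modulo $1$. At $\lambda=2^{ln}\zeta$, the factors of \eqref{eq:prod} with $j=l,2l,\ldots,nl$ all vanish, so $D=\infty$. Now let $g\ge0$ be continuous on $[-\tau,\tau]$, and extend it by constants. By the Weierstrass theorem, it can be uniformly approximated on $[-\tau-\rho,\tau+\rho]$ by a polynomial $p$. Choose $\lambda\in\Lambda$ of multiplicity greater than $\deg p$, and let $f=pe^{2\pi i\lambda x}$ on that interval, extended by constants. By \eqref{eq:annih}, $\WS_\tau(0,2)=0$, and $|f|$ approximates $g$. Taking $g\le1$ with $g(0)=1$ and $g(P)=0$ gives $\Omega_P(\tau)\ge1$.
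\end{proof}

Letting $\tau\to\infty$ in \eqref{eq:window}, we can weaken the boundedness assumption of Theorem \ref{teo:global} and of \cite[Proposition 2.1]{Bol19}.

\begin{corollary}
Let $\psi$ be of type I or II, and let $f$ be continuous with $f(x)=o(|x|)$ as $|x|\to\infty$. If $Wf(u,2T)=0$ for all $u\in\R$, then $f$ is $LT$-periodic.
\end{corollary}

The signal $xe^{2\pi ix/T}$ shows that $o(|x|)$ cannot be replaced by $O(|x|)$.

\subsection{Signals with small windowed scale index}

Let $\psi$ be of type I or II. Taking Fourier transforms in \eqref{eq:inv}, for one fixed $r$ with $\|\mu_r-\delta\|\le\frac12$, we find that there is $\kappa\ge0$ such that
\begin{equation}
\label{eq:kappa}
|\widehat\Psi(\xi)|\ge c\,|z^L-1|^D(1+|\xi|)^{-\kappa},\qquad\xi\in\R.
\end{equation}
For type I we can identify $\kappa$ by means of the cycles of the map $\xi\mapsto2\xi$, as is done for decay estimates in \cite[Section 7.1]{Dau92}. In this case $|m(\xi)|=|\cos\pi\xi|^N|q(\xi)|$, where $q$ has no real zeros. Define
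\begin{equation}
\label{eq:alpha}
\alpha:=\inf\Big\{\frac1n\sum_{j=0}^{n-1}\log_2|q(2^j\gamma)|\ :\ n\ge1,\ (2^n-1)\gamma\in\Z\Big\}\in(-\infty,0].
\end{equation}

\begin{lemma}
\label{lem:kappa}
For type I, \eqref{eq:kappa} holds with $\kappa=N-\alpha$. For the Daubechies wavelets, this value is $N$.
\end{lemma}

\begin{proof}
By \eqref{eq:prod},
\begin{equation}
\label{eq:modulus}
|\widehat\Psi(\xi)|=\sqrt2\,|q(\xi+\tfrac12)|\,\frac{|\sin\pi\xi|^{2N}}{|\pi\xi|^N}\,V(\xi),\qquad V(\xi):=\prod_{j\ge1}|q(2^{-j}\xi)|.
\end{equation}
Since $\log|q|$ is Lipschitz on $\R$, so is $\log V$. Moreover,
\begin{equation}
\label{eq:cocycle}
V(2^n\gamma)=V(\gamma)\prod_{j=0}^{n-1}|q(2^j\gamma)|.
\end{equation}
If $2^{n-1}\le|\xi|<2^n$ with $n\ge1$, there is $\gamma\in[-1,1]$ with $(2^n-1)\gamma\in\Z$ and $|\xi-2^n\gamma|\le1$. Thus $V(\xi)\ge cV(2^n\gamma)\ge c2^{n\alpha}$. As $V\geq c$ on $[-1,1]$, we get $V(\xi)\ge c(1+|\xi|)^\alpha$ on $\R$, which proves \eqref{eq:kappa}. In the Daubechies case, \eqref{eq:daub} gives $|q|\ge1$, so $\alpha=0$.
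\end{proof}

Very fast oscillations have a small transform at scale $2T$ whatever their period, so a stability result requires some regularity. Put
\[
I=[t-\tau/2,t+\tau/2],\qquad J=[t-\tau-\rho T,t+\tau+\rho T].
\]
For $s\le2T$, the value $\WS_\tau(t,s)$ only depends on the restriction of $f$ to $J$. Given $\sigma>0$, we use the local Sobolev norm
\[
\|f\|_\sigma:=\inf\Big\{\Big(\int_\R(1+T|\xi|)^{2\sigma}|\widehat g(\xi)|^2\dd\xi\Big)^{1/2}:\ g=f\text{ on }J\Big\}\ge\|f\|_{L^2(J)}.
\]

\begin{theorem}
\label{teo:stab}
Let $\psi$ be of type I or II, let $\kappa\geq0$ satisfy \eqref{eq:kappa}, let $\sigma>0$, and put
\[
\theta=\min\Big\{\frac1D,\frac{\sigma}{\sigma+\kappa}\Big\}.
\]
There are $C$ and $R_0$, depending only on $\psi,\kappa,\sigma$, such that for $\tau\ge R_0T$ and $\|f\|_\sigma<\infty$,
\begin{equation}
\label{eq:stab}
\|f(\cdot+LT)-f\|_{L^2(I)}\le C\,\frac T\tau\,\|f\|_{L^2(J)}+C\Big(\frac{\WS_\tau(t,2T)}{\sqrt T}\Big)^\theta\|f\|_\sigma^{1-\theta}.
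\end{equation}
The factor $T/\tau$ cannot be replaced by $o(T/\tau)$, and \eqref{eq:stab} is false with any exponent in $(1/D,1]$. For type I and $\kappa=N-\alpha$, it is false with any exponent in $(\theta,1]$.
\end{theorem}

\begin{proof}
Replacing $f$ by an extension, we may assume that $\|f\|_\sigma$ is its Sobolev norm on $\R$. Let $w$ be equal to $\Psi*f$ on $[-\tau,\tau]$ and zero elsewhere, so that $\|w\|_2=\WS_\tau(0,2)$. Put $r=\tau/8$ and $\ell=\lfloor\tau/(8(D+1)L)\rfloor$. Let $A$ and $B$ be the convolution operators whose Fourier multipliers are the polynomials
\[
a=\frac1\ell\sum_{k=0}^{\ell-1}z^{Lk},\qquad b=\frac{1-a}{z^L-1}=-\frac1\ell\sum_{k=1}^{\ell-1}\sum_{j=0}^{k-1}z^{Lj}.
\]
On $\R$ we have $|b|\le\min\{\ell/2,\,2/|z^L-1|\}$. Hence
\[
|b|\le3/d,\qquad\text{where }d(\xi):=|z^L-1|+1/\tau\le3.
\]
Define
\[
G=\Delta(1-A)^D(\mu_r*f),\qquad H=\Delta B^D(K_r*w).
\]
Since $1-A=B\Delta$, identity \eqref{eq:inv} gives $G=\Delta B^D(K_r*\Psi*f)$. The kernel $\Delta B^DK_r$ is supported in $[-\tau/4,\tau/4]$, so
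\begin{equation}
\label{eq:GH}
G=H\quad\text{on }(-3\tau/4,3\tau/4).
\end{equation}
On the other hand,
\[
\Delta f-G=\Delta A\sum_{j=0}^{D-1}(1-A)^jf+\Delta(1-A)^D\big((\delta-\mu_r)*f\big).
\]
The multiplier of $\Delta A$ is $(z^{L\ell}-1)/\ell$, and $A$ is given by a probability measure. So the right-hand side is the convolution of $f$ with a measure supported in $[-\tau/4,\tau/4]$, of total variation at most $C/\ell+Ce^{-cr}\le C/\tau$. Therefore,
\begin{equation}
\label{eq:bias}
\|\Delta f-G\|_{L^2(I)}\le C\tau^{-1}\|f\|_{L^2(J)}.
\end{equation}

It remains to estimate $G$ on $I$. By \eqref{eq:inv} and \eqref{eq:kappa}, $|\widehat K_r(\xi)|\le C(1+|\xi|)^\kappa$ on $\R$, uniformly in $r$. Consequently $|\widehat H|\le Cd^{1-D}(1+|\xi|)^\kappa|\widehat w|$, while $|\widehat G|\le Cd|\widehat f|$. With the weights
\[
v_1=d^{D-1}(1+|\xi|)^{-\kappa},\qquad v_2=d^{-1}(1+|\xi|)^\sigma,
\]
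this gives $\|v_1\widehat H\|_2\le C\|w\|_2$ and $\|v_2\widehat G\|_2\le C\|f\|_\sigma$.

Fix a smooth $\chi$, compactly supported in $(-\frac34,\frac34)$ and equal to $1$ on $[-\frac12,\frac12]$. By \eqref{eq:GH}, $U:=\chi(\cdot/\tau)G=\chi(\cdot/\tau)H$. Thus $\widehat U$ is the convolution of $\tau\widehat\chi(\tau\,\cdot)$ with either $\widehat G$ or $\widehat H$. As $d$ is $2\pi L$-Lipschitz and $d\ge1/\tau$, both weights satisfy
\[
v_j(\xi)\le C(1+\tau|\xi-\xi'|)^{D+\kappa+\sigma}\,v_j(\xi').
\]
Since $\widehat\chi$ decays rapidly, Young's inequality yields, with constants independent of $\tau$,
\[
\|v_1\widehat U\|_2\le C\|v_1\widehat H\|_2\le C\|w\|_2,\qquad
\|v_2\widehat U\|_2\le C\|v_2\widehat G\|_2\le C\|f\|_\sigma.
\]
By the choice of $\theta$, we have $v_1^\theta v_2^{1-\theta}=d^{D\theta-1}(1+|\xi|)^{\sigma-\theta(\sigma+\kappa)}\ge\frac13$. H\"older's inequality now gives
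\[
\|G\|_{L^2(I)}\le\|\widehat U\|_2\le3\|v_1\widehat U\|_2^\theta\|v_2\widehat U\|_2^{1-\theta}\le C\|w\|_2^\theta\|f\|_\sigma^{1-\theta}.
\]
Together with \eqref{eq:bias}, this proves \eqref{eq:stab}.

We turn to the optimality. For $f(x)=xe^{2\pi ix}$ we have $\WS_\tau(0,2)=0$, $\|\Delta f\|_{L^2(I)}=L\sqrt\tau$ and $\|f\|_{L^2(J)}\le C\tau^{3/2}$, so the order $1/\tau$ cannot be improved. Next, suppose that \eqref{eq:stab} holds with an exponent $\theta'\in(0,1]$, and apply it to $f(x)=e^{2\pi i\xi x}$. The extension $\chi(x/(4\tau))f(x)$ shows that $\|f\|_\sigma\le C\sqrt\tau(1+|\xi|)^\sigma$ for large $\tau$. Dividing by $\sqrt\tau$ and letting $\tau\to\infty$, we obtain
\begin{equation}
\label{eq:test}
|\sin\pi L\xi|\le C|\widehat\Psi(\xi)|^{\theta'}(1+|\xi|)^{\sigma(1-\theta')},\qquad\xi\in\R.
\end{equation}
Near a zero of multiplicity $D$, this forces $\theta'\le1/D$.

Finally, let $\psi$ be of type I, and let $\beta$ be the average in \eqref{eq:alpha} associated with a pair $(n,\gamma)$. By periodicity we may take $\gamma>0$. Put $\xi_k=\lfloor2^{kn}\gamma\rfloor+\frac12$. From \eqref{eq:modulus}, \eqref{eq:cocycle} and the Lipschitz property of $\log V$, we get $|\widehat\Psi(\xi_k)|=O(\xi_k^{\beta-N})$ as $k\to\infty$. Since $|\sin\pi\xi_k|=1$, \eqref{eq:test} forces $\theta'(\sigma+N-\beta)\le\sigma$. Letting $\beta\to\alpha$, we conclude that $\theta'\le\sigma/(\sigma+\kappa)$.
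\end{proof}

We can now state the estimate in terms of the index itself.

\begin{corollary}
\label{cor:index}
Under the assumptions of Theorem \ref{teo:stab}, with $T=s_{\min}/2$,
\begin{equation}
\label{eq:index}
\|f(\cdot+LT)-f\|_{L^2(I)}\le C\Big(\frac T\tau+\wi(t)^\theta\Big)\|f\|_\sigma.
\end{equation}
In particular, for the Daubechies wavelet with $N$ vanishing moments and $\sigma\ge N/(2N-1)$, this holds with $L=1$ and $\theta=1/(2N)$.
\end{corollary}

\begin{proof}
Since $s_{\max}\le2T$, Young's inequality gives $\WS_\tau(t,s_{\max})\le\sqrt{2T}\,\|\psi\|_{L^1}\|f\|_{L^2(J)}$. Hence $\WS_\tau(t,2T)\le C\sqrt T\,\wi(t)\|f\|_\sigma$, and we apply \eqref{eq:stab}. In the Daubechies case, $D=2N$ and $\kappa=N$ by Lemma \ref{lem:kappa}.
\end{proof}

\section{Examples}
\label{sec:ex}

\subsection{A non-periodic signal with zero index}

Types II, III and IV all occur among real filters with six coefficients. We obtain them by moving two zeros of a Daubechies filter along the unit circle. The idea of prescribing filter zeros away from $-1$ is well known (see, for instance, \cite{Dau93,Von07}).

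Given $0<\eta\le\frac16$, put $a=1+2\cos2\pi\eta\in[2,3)$ and
\[
\Pi(x)=\frac{(1+x)(2x+a-1)^2\,\big[a(2x-a)^2+a^2-a-1\big]}{2(a+1)^2(a-1)^3}.
\]
The bracket is positive, so $\Pi\ge0$ on $[-1,1]$. The numerator equals
\[
\big[4x^3+4ax^2+(a-1)(a+3)x+(a-1)^2\big]\big[4ax^2-4a^2x+(a+1)^2(a-1)\big].
\]
Its coefficients of $x^4$ and $x^2$ are zero and its constant term is $(a+1)^2(a-1)^3$. Thus $\Pi(x)+\Pi(-x)=1$, and $\Pi(1)=1$. By the Fej\'er--Riesz lemma, there is a real filter $m$ with six coefficients such that $|m(\xi)|^2=\Pi(\cos2\pi\xi)$ and $m(0)=1$. It satisfies \eqref{eq:qmf}, and
\[
Z=\{\tfrac12-\eta,\ \tfrac12,\ \tfrac12+\eta\}+\Z.
\]
A filter that satisfies \eqref{eq:qmf} and has no zeros in $[-\frac14,\frac14]$ generates an orthonormal wavelet \cite[Theorems 7.2 and 7.3]{Mal08}, and this is the case here.

For $\eta=\frac18$ the wavelet is of type II, with $L=8$. For $\eta=\frac16$ it is of type III, with $L=6$. For an irrational value such as $\eta=\sqrt2/10$ it is of type IV, and
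\[
f(x)=\cos2\pi x+\cos2\pi\eta x
\]
is a bounded, analytic, non-periodic signal with $Wf(u,2)=0$ for all $u$. At every scale $s$ with $\widehat\psi(s)\neq0$, its transform is a non-zero analytic function of $u$, so the denominator of the index is positive. Hence, with $s_1=1$, the windowed scale index of $f$ is exactly zero for every $t$ and $\tau$.

As $\eta\to0$, $\Pi(x)$ tends to $(1+x)^3(3x^2-9x+8)/16$, which is \eqref{eq:daub} for $N=3$. So the frequency response of a counterexample can be arbitrarily close to that of a Daubechies filter.

\begin{remark}
No shorter real filter gives a counterexample. By \eqref{eq:qmf}, the length of a filter is even. A real filter of length at most four that is not of type I has the root $-1$ and a conjugate pair of roots on the unit circle, so its coefficients are proportional to $(1,b,b,1)$. Then \eqref{eq:qmf} forces $b=0$, and $\varphi$ is a translate of $\frac13\mathbf 1_{[0,3]}$, whose integer translates are not orthonormal.
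\end{remark}

\subsection{Two close frequencies}

The exponent $1/(2N)$ is also optimal in \eqref{eq:index}, where the period is selected by the index. Let $\psi$ be of type I, fix $s_0<s_1=1$, and consider
\[
f(x)=e^{2\pi ix}+e^{2\pi i(1+\epsilon)x}
\]
for small $\epsilon>0$. Take $t=0$ and let $\tau\epsilon$ be a large integer, so that the two terms are orthogonal on $[-\tau,\tau]$ and on $I$. Then
\[
\WS_\tau(0,2)=\sqrt{2\tau}\,|\widehat\Psi(1+\epsilon)|\le C\sqrt\tau\,\epsilon^{2N},\qquad
\WS_\tau(0,1)\ge\sqrt{2\tau}\,|\widehat\psi(1)|.
\]
Since $\frac12\notin\Lambda$, we have $\widehat\psi(1)\ne0$, and so $\wi(0)\le C\epsilon^{2N}$. However, for every $T\in[s_0/2,1]$,
\[
\|f(\cdot+T)-f\|_{L^2(I)}^2=\tau\big(|e^{2\pi iT}-1|^2+|e^{2\pi i(1+\epsilon)T}-1|^2\big)\ge\frac\tau2|e^{2\pi i\epsilon T}-1|^2\ge c\,s_0^2\,\tau\epsilon^2,
\]
while $\|f\|_\sigma\le C_\sigma\sqrt\tau$. Letting $\tau\to\infty$ and then $\epsilon\to0$, we see that \eqref{eq:index} fails for every exponent larger than $1/(2N)$.

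\section{Conclusions}
\label{sec:conc}

The question raised in \cite{Bol19} has a positive answer for all Daubechies wavelets and a negative one for orthonormal wavelets in general. The zeros of the filter on the unit circle decide each case, and a second scale always suffices to detect periodicity on the line.

For the windowed scale index, the condition on the filter is strictly stronger. When it holds, a zero or small index does imply approximate periodicity. The accuracy is limited by the number of periods in the window and by the multiplicity of the zeros of $\widehat\psi$. In particular, for a wavelet of type I, an index of order $\epsilon^{2N}$ is compatible with a defect of order $\epsilon$. Small values obtained with different numbers of vanishing moments should therefore not be compared directly, and the Haar wavelet has the best exponent.

These results concern the continuous-time transform, and we have not studied the effect of sampling. The constants $C$ and $R_0$ have not been made explicit. For type II, the exponent $\theta$ is proved to be optimal only when $\sigma\ge\kappa/(D-1)$.

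\end{document}
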